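# Exact clock law and optimal superdiffusion of noisy chiral walkers on critical percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A walker that turns in a fixed sense with probability $\chi$ can spread superdiffusively on a critical percolation cluster. Its exponents have been derived only at $\chi=1$, where a vanishing fraction of the walkers carries the transport. For $\chi<1$ the theory rests on a hypothesis. We map the walk, for every $\chi$, exactly onto a resistor network with a Hall term, and prove that for $\chi<1$ this term drops out at long times. Chirality then accelerates the clock of the ordinary random walk by a factor between $(1+\chi^2)/(1-\chi^2)$ and $(1+\chi)/(1-\chi)$. Given the standard exponents $d_f=91/48$ and $d_w$ of achiral percolation, we prove that this clock law sets in at $\tau\sim(1-\chi)^{-d_f/(d_w-d_f)}$, where $\langle r^2\rangle\sim\tau^{96/91}$. The mean distance, maximized over $\chi$, grows as $t^{48/91}$, an exponent that no local dynamics preserving the uniform measure can exceed. These results exclude the recently proposed single crossover from $t^{89/84}$ to subdiffusion.

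---

The random walk on the incipient infinite cluster (IIC) of planar percolation, de Gennes' ant, is subdiffusive [1,2]. The cluster has dimension $d_f=91/48$, and the mean squared displacement (MSD) grows as $t^{2/d_w}$ with $d_w\approx2.878$ [3]. On the triangular lattice, the existence of the resistance exponent and the Einstein relation have recently been proved [4].

A turning bias changes this behavior, because it makes particles travel along obstacle edges [5,6]. The chiral random walk (CRW) [7] is a lattice model of this effect, and its diffusivity is enhanced above the threshold [8]. At the threshold, Uhlig, Metzler and Kalz [9] found by a scaling argument that fully chiral walkers follow hulls of dimension $d_h=7/4$, with ensemble exponent $\alpha_{\rm e}=1+(2-d_f)/d_h=89/84$. For $\chi<1$ they made the hypothesis that the ant's clock runs faster by $1/(1-\chi)$. Matching the two laws gave a single crossover at $(1-\chi)^{-2/(\alpha_{\rm e}d_w-2)}$.

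Here we treat all $\chi<1$ without that hypothesis. We start from a classical fact: in a two-dimensional metal with insulating holes, a uniform Hall resistivity leaves the steady current pattern unchanged [10,11]. Related static identities have been applied to odd diffusion in smooth landscapes [12]. They do not determine the MSD at criticality, where the steady conductivity vanishes and all transport is transient. Our main step is a sharp estimate of the Hall term at finite times.

The results have three levels of support. Equations (2)–(5) and (7)–(9) are proved without any scaling assumption. Equation (6) assumes that the amplitudes in it exist, and Eqs. (10)–(12) assume the standard scaling of the *achiral* problem. Equation (13) is heuristic and is used nowhere else.

*Model*—We consider site percolation on $\mathbb Z^2$ at $p_c$ and Kesten's IIC [13]. On an open site the walker turns clockwise by $90^\circ$ with probability $\chi$. Otherwise it chooses one of the four directions uniformly. A step onto a blocked site is reversed at the next step. We write $\varepsilon=1-\chi$.

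Replace each lattice edge from the cluster to a blocked site by a short edge ending in its own leaf. This gives a planar graph $\mathcal G$ whose vertices have four ports or one. The state of the walker is the directed edge it has just crossed. The uniform measure on states is stationary, and we start from it. Starting uniformly on cluster sites, as in Ref. [9], differs by a bounded density and at most one step.

Let $x(t)$ be one component of the displacement, so that $\langle r^2\rangle=2\langle x^2\rangle$. We denote by $\langle\cdot\rangle_T$ the average at a random time $t$ with law $(1-z)z^t$ and mean $T=z/(1-z)$, and define

$$D_\chi(\lambda)=\frac{\langle x^2\rangle_T}{T},\qquad \lambda=\frac{1-z}{1+z}=\frac1{2T+1}.\tag{1}$$

Two static quantities enter, both defined for unconditioned critical percolation. Let $B_r=[-r,r]^2$.

- $\pi(r)$ is the probability of an open path from the origin to distance $r$.
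- $\Sigma_r$ is the conductance of the open bonds between $B_r$ and the outside of $B_{2r}$. Its mean is $\bar\Sigma_r$.

We call a pair $0<\zeta\le d\le2$ *admissible* if $\pi(r)\le r^{d-2+o(1)}$ and, for every $\delta>0$, the probability that $\Sigma_r\le r^{-\zeta+\delta}$ tends to one. Admissible pairs exist (End Matter).

For numerical exponents we use the following assumption, which concerns only $\chi=0$.

**(S)** One has $\pi(r)=r^{d_f-2+o(1)}$, the MSD of the ant is $t^{2/d_w+o(1)}$, and the pair $(d_f,\,d_w-d_f)$ is admissible. The last condition expresses the Einstein relation.

*Network mapping*—A *flow* is a function on directed edges that is odd under reversal and depends on the configuration in a translation-covariant way. The horizontal step $v$ is an example. The scalar product of two flows is the stationary average of their product.

Number the ports of an open site counterclockwise. The four outgoing values $j_i$ of a flow split into three parts:

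- a monopole, proportional to $(1,1,1,1)$;
- a dipole, spanned by $(1,0,-1,0)$ and $(0,1,0,-1)$;
- a quadrupole, proportional to $(1,-1,1,-1)$.

Call the projectors $\Pi_0,\Pi_1,\Pi_2$, and set $(Jj)_i=(j_{i+1}-j_{i-1})/2$. On a leaf, $\Pi_0=1$ and $J=0$. All operators are understood to be projected back onto flows. We show in the End Matter that, exactly,

$$D_\chi=\big\langle v,(S+hJ)^{-1}v\big\rangle,\qquad S=\lambda^{-1}\Pi_0+\rho_1\Pi_1+\rho_2\Pi_2,\tag{2}$$

where, with $\xi=z\chi$,

$$\rho_1=\frac{1-\xi^2}{1+\xi^2},\qquad \rho_2=\frac{1-\xi}{1+\xi},\qquad h=\frac{2\xi}{1+\xi^2}.\tag{3}$$

Each site is thus a circuit element with a capacitance, two resistances $\rho_2\le\rho_1\le2\rho_2$, and a Hall resistance $h$. As a check, without obstacles Eq. (2) gives $D_\chi=\rho_1/2$, which reproduces the known diffusion coefficient [7] as $z\to1$.

Deleting the Hall term defines a reciprocal network, with $\bar D_\chi=\langle v,S^{-1}v\rangle$. Let $S_0$ be the operator $S$ at $\chi=0$. Then $\rho_2S_0(\rho_2\lambda)\le S\le\rho_1S_0(\rho_1\lambda)$, and therefore

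$$\rho_1^{-1}D_0(\rho_1\lambda)\le\bar D_\chi(\lambda)\le\rho_2^{-1}D_0(\rho_2\lambda).\tag{4}$$

The two bounds describe the ant with its clock accelerated by $1/\rho_1$ and by $1/\rho_2$.

*Clock law*—For every admissible pair and every $\delta>0$ there is a constant $C$ such that, for all $\chi<1$ and $T\ge1/\varepsilon$,

$$1\le\frac{\bar D_\chi}{D_\chi}\le1+C\,T^{\delta}\Big(\frac{\tau}{T}\Big)^{2\zeta/(d+\zeta)},\qquad \tau=\varepsilon^{-d/\zeta}.\tag{5}$$

In particular, $D_\chi/\bar D_\chi\to1$ at long times for every $\chi<1$.

The mechanism is that the Hall field of a conserved planar current is a gradient. At finite times this holds only approximately, within regions of some size $R$. Joining the regions costs a relative error $R^{-\zeta}/\varepsilon$, and the charge stored in them costs $R^d/T$. Both errors can be made small once $T\gg\tau$.

Suppose now, as in Ref. [9], that the MSD is asymptotically a power law with amplitude $K_\chi$. Equations (4) and (5) force the exponent to be that of the ant, and give

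$$\frac{K_\chi}{K_0}=n(\chi)^{2/d_w},\qquad \frac{1+\chi^2}{1-\chi^2}\le n(\chi)\le\frac{1+\chi}{1-\chi}.\tag{6}$$

Hence $\varepsilon n$ always lies between $2\sqrt2-2\approx0.83$ and $2$. This establishes the divergence $K_\chi\sim\varepsilon^{-2/d_w}$ conjectured in Ref. [9].

The conjectured identity $\varepsilon n=1$ cannot hold for all $\chi$, however. The ratio $\rho_2/\rho_1$ decreases with $\chi$. So for $\chi'>\chi$, any $b>\rho_1(\chi')/\rho_1(\chi)$ and small $\lambda$, we have $S_{\chi'}(\lambda)\le bS_\chi(b\lambda)$, where the ratio is evaluated at $z=1$. It follows that $n(\chi)(1-\chi^2)/(1+\chi^2)$ is nondecreasing. Since $(1+\chi^2)/(1+\chi)$ increases for $\chi>\sqrt2-1$, the product $\varepsilon n$ increases strictly there. It tends to a limit in $[1,2]$ as $\chi\to1$.

*Optimal superdiffusion*—To show that $\tau$ is the true crossover time, we need bounds at earlier times. For $t,T\ge1$ and $R$ a power of two, we prove

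$$\mathrm{Prob}\big(|x(t)|>CR\big)\le\frac{Ct}{R^2\pi(R)},\tag{7}$$

$$\big\langle x^2\,\mathbb 1_{|x|>CR}\big\rangle_T\le\frac{CT\,\bar\Sigma_R}{\varepsilon\,\pi(R)},\tag{8}$$

$$\langle r^2(t)\rangle\le\frac{Ct}{\pi(R)}\Big[\log 2R+\frac{\bar\Sigma_R}{\varepsilon}\Big],\tag{9}$$

with $C$ independent of $\chi$. Equation (7) holds for any nearest-neighbor dynamics that preserves the uniform measure, including the CRW at $\chi=1$. It reflects the fact that a bounded number of sites, on average, cuts a critical annulus.

Now assume (S), so that $\zeta=d_w-d_f$ and

$$\tau=\varepsilon^{-d_f/(d_w-d_f)}\approx\varepsilon^{-1.93}.$$

The upper bound (9) then meets the lower bound contained in Eq. (5). As $\varepsilon\to0$, the ratio $D_\chi/\bar D_\chi$ tends to one for $T\ge\tau^{1+\delta}$, and to zero for $1/\varepsilon\le T\le\tau^{1-\delta}$. The peak diffusivity and the moments at the crossover are

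$$\sup_t\frac{\langle r^2(t)\rangle}{t}=\varepsilon^{-(2-d_f)/(d_w-d_f)+o(1)},\tag{10}$$

$$\langle|\mathbf r|^m\rangle_\tau=\tau^{\,m/d_f+o(1)}\qquad(0<m<d_w).\tag{11}$$

The case $m=2$ gives the superdiffusion exponent $2/d_f=96/91$. All these moments are governed by a single length, in contrast to the fully chiral ensemble. Together with Eq. (7), the case $m=1$ yields

$$\sup_{0\le\chi\le1}\langle|\mathbf r|\rangle_T=T^{48/91+o(1)}.\tag{12}$$

This exponent is attained at $1-\chi=T^{-(d_w-d_f)/d_f}\approx T^{-0.52}$. For comparison, the counting of Ref. [9] gives a mean distance $t^{4/7-1/12}=t^{41/84}$ at $\chi=1$, which is slower than diffusion. For the mean distance, the best walker is therefore a slightly noisy one.

Equation (10) also contradicts the scaling form of Ref. [9]. That form predicts $\langle r^2\rangle/t\sim\varepsilon^{-2(\alpha_{\rm e}-1)/(\alpha_{\rm e}d_w-2)}\approx\varepsilon^{-0.113}$ at its crossover, whereas Eq. (10) allows at most $\varepsilon^{-0.106}$. The conflict does not depend on the numerical value of $d_w$: the first exponent exceeds the second in magnitude exactly when $(d_w-2)(d_f-d_h)>0$.

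More precisely, by Eq. (10) the law $t^{89/84}$ cannot persist beyond $\varepsilon^{-d_h/(d_w-d_f)}\approx\varepsilon^{-1.78}$. The clock law starts only at $\varepsilon^{-1.93}$. A third regime must lie between them.

*Intermediate regime*—We describe this regime by a boundary-layer argument of the kind used for random flows [14]. This section is not a proof.

For $t\gg1/\varepsilon$, small hulls act as short circuits, and walkers hop between touching hulls at rate $\varepsilon$. By planar duality, the conductance of this network at scale $\ell$ is $\varepsilon\ell^{\zeta}$. Walkers leaving a large hull therefore reach a depth $\ell$ given by $\ell^{d_f}\sim\varepsilon\ell^\zeta t$.

The large hull carries a unit current. It fills a layer of this depth out to a distance $R$ with $(R/\ell)^{d_h}\ell^{d_f}\sim t$. A fraction $t/R^{d_f}$ of the walkers travels that far, so for $1/\varepsilon\ll t\ll\tau$,

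$$\langle r^2\rangle\sim\varepsilon^{-\alpha_{\rm e}}(\varepsilon t)^{1+5\theta/84},\qquad \theta=\frac{d_h+d_f-d_w}{2d_f-d_w}\approx0.84.\tag{13}$$

The exponent is about $1.050$. Equation (13) joins $t^{89/84}$ at $t=1/\varepsilon$, and it reaches the proved value $\tau^{96/91}$ at $t=\tau$.

The closeness of $1.050$ to $89/84\approx1.060$ would explain the good data collapse in Ref. [9]. Walkers started on the outer hull offer a clearer test. Their exponent should drop from $8/7$ to $2\theta/d_h\approx0.96$ at $t\sim1/\varepsilon$.

*Conclusion*—The CRW is exactly a network with a Hall resistance, and on the critical cluster that resistance becomes irrelevant at long times. What remains is the longitudinal resistance, of order $1-\chi$. This explains why the bias that slows a walker in free space speeds it up at criticality.

Under (S), the mapping fixes the crossover time, the peak diffusivity and the optimal superdiffusion exponent, and none of them involves the hull dimension. The exponent in the proposed experimental test changes accordingly: $K_\chi\sim\tau^{2/d_f-2/d_w}$ replaces $K_\chi\sim\tau^{\alpha_{\rm e}-2/d_w}$. The exponent $89/84$ at $\chi=1$ is unaffected. A proof of Eq. (13), and the value of $n(\chi)$ within the bounds (6), remain open.

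## End Matter

Distances are measured in the maximum norm, and a leaf is counted at the site from which it hangs. Constants $C$, including those in box sizes, may grow from line to line and never depend on $\chi$ or $T$. An event is *negligible* at scale $r$ if its probability is $O(r^{-N})$ for every $N$.

*Percolation estimates*—We use the Russo–Seymour–Welsh (RSW) crossing bounds, the van den Berg–Kesten (BK) inequality, and quasi-multiplicativity of arm probabilities [15]. We also use two theorems of Kesten [13]:

- The IIC is the limit of the critical measure conditioned on an open path to distance $n\to\infty$. It is also the limit, as $p\downarrow p_c$, of the measure conditioned on the origin's cluster being infinite.
- The $k$th moment of the mass of the IIC in $B_r$ is at most $C_k[r^2\pi(r)]^k$.

By the first limit and quasi-multiplicativity, any $F\ge0$ that depends only on $B_{Cr}$ satisfies

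$$\mathbb E_{\rm IIC}F\le C\,\mathbb E_{p_c}F/\pi(r).\tag{14}$$

Since $\pi$ decays only polynomially, local events that are negligible at $p_c$ remain so on the IIC.

The second limit inherits translation invariance in the form of the mass-transport principle [16]. For covariant $F,H\ge0$,

$$\Big\langle F(0)\sum_{y\in B_r}H(y)\Big\rangle=\Big\langle H(0)\sum_{y\in B_r}F(y)\Big\rangle,\tag{15}$$

where the sums run over the cluster. The same principle shows that reversing directed edges preserves averages.

RSW gives $\pi(r)\le Cr^{-a}$ for some $a\in(0,1]$. Take a linear trial potential on the clusters that cross the annulus, and a constant one on the others. This gives $\Sigma_r\le C$ and $\bar\Sigma_r\le C\pi(r/2)$. Hence $(2-a,a)$ is admissible.

For any admissible pair and $\delta>0$, the failure of each of the following statements is negligible.

(a) *The IIC has at most $r^{d+\delta}$ sites in $B_{Cr}$.* This follows from Kesten's moment bound and Markov's inequality.

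(b) *$\Sigma_r\le r^{-\zeta+\delta}$.* Tile the plane with boxes of radius $r'\approx r^{1-\delta}$. Call a box good if the conductance of its own annulus is at most $r'^{-\zeta+\delta}$. Goodness has finite-range dependence and probability tending to one. By a Peierls estimate, up to a negligible event, every crossing of the large annulus meets a good box in its middle third.

Give each bond a length equal to the sum of its absolute potential drops in the annuli of these good boxes. Every open crossing then has length at least one. The distance to the outer boundary, truncated at one, is a trial potential of energy at most $C(r/r')^2r'^{-\zeta+\delta}\le Cr^{-\zeta+5\delta}$. Since $\delta$ is arbitrary, (b) follows. It implies $\bar\Sigma_r\le r^{-\zeta+o(1)}$.

(c) *Any two sites of $B_r$ are joined in $B_{Cr}$ by a path, with diagonal steps allowed, that contains at most $C\log^3r$ open sites.* Consider a rectangle of fixed aspect ratio. By Menger's theorem and duality, the least number of open sites on such a path crossing the long way equals the largest number of disjoint open crossings the short way. By RSW and BK, it is negligible that this number exceeds $\log^2r$. Take a union bound over all rectangles of dyadic size in $B_{Cr}$. Any two sites are then linked by $O(\log r)$ alternately horizontal and vertical crossings, of doubling sizes.

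*Derivation of the network formula*—Let $\Theta$ reverse directed edges. The transition operator is $P=\Theta M$, where $M$ acts on the edges leaving each vertex. On a leaf $M=1$. On an open site $M=\chi\sigma+\varepsilon\Pi_0$, with $(\sigma f)_i=f_{i+1}$.

Let $w$ be a flow and $Y(t)$ its sum along the trajectory. Summing the stationary correlations gives

$$\frac{\langle Y^2\rangle_T}{T}=\Big\langle w,\frac{1+zP}{1-zP}\,w\Big\rangle .$$

Put $f=(1-zP)^{-1}w$ and $f'=zMf$, so that $f-\Theta f'=w$. Applying $\Theta$ gives $\Theta f-f'=-w$. Adding these equations shows that $j=f-f'$ is a flow. Subtracting them shows that the odd part of $f+f'$ is $w$. Moreover,

$$f+f'=\frac{1+zM}{1-zM}\,j,\qquad \frac{\langle Y^2\rangle_T}{T}=\langle w,f+\Theta f'\rangle=\langle w,j\rangle .$$

The eigenvalues of $M$ on the monopole, dipole and quadrupole are $1$, $\pm i\chi$ and $-\chi$. On the dipole $J=\pm i$, and elsewhere $J=0$. Hence $(1+zM)/(1-zM)=S+hJ$, and

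$$\langle Y^2\rangle_T/T=\langle w,(S+hJ)^{-1}w\rangle .\tag{16}$$

The choice $w=v$ gives Eq. (2).

Write $\|j\|_S^2=\langle j,Sj\rangle$, and let $q$ be the divergence of $j$, that is, its total outflow from a vertex. Since $\rho_2\ge\varepsilon/2$, every flow satisfies

$$\|j\|^2\le2\|j\|_S^2/\varepsilon,\qquad \|q\|^2\le C\lambda\|j\|_S^2 .\tag{17}$$

Next we separate the symmetric and antisymmetric parts, as in the theory of advection-diffusion [17]. Let $j=(S+hJ)^{-1}v$ and $\bar j=S^{-1}v$. Because $J$ is antisymmetric,

$$D_\chi=\|j\|_S^2=\langle\bar j,Sj\rangle,\qquad \bar D_\chi=\|\bar j\|_S^2=\langle j,(S-hJ)\bar j\rangle .$$

Apply the Cauchy–Schwarz inequality to each, using $\langle\bar j,J\bar j\rangle=0$ and $h\le1$. This gives

$$1\le\frac{\bar D_\chi}{D_\chi}\le1+\eta^2,\qquad \eta=\sup_{j'}\frac{|\langle j',J\bar j\rangle|}{\|j'\|_S\,\|\bar j\|_S}.\tag{18}$$

The same argument with $w$ in place of $v$ bounds the right side of Eq. (16) by $2\|w\|^2/\varepsilon$.

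*Potentials from path sums*—We use edge weights in the manner of extremal length [18]. Covariant weights were used to bound the speed of the ant in Ref. [2].

Let $f_{y,r}$, with values in $[0,1]$, be the potential that realizes the conductance $\Sigma_r(y)$ of the annulus centered at $y\in\mathbb Z^2$. It equals one inside and zero outside. We set it to zero where it is undetermined, and give each leaf the value of its site. Define

$$g_r(e)^2=r^{-2}\sum_y|\nabla f_{y,r}(e)|^2\quad(r=1,2,4,\dots),\qquad g_{1/2}=1 .$$

If two vertices are more than $3r$ apart, then $f_{y,r}$ differs by one between them for at least $r^2$ centers $y$. By the triangle inequality, every path joining them has $g_r$-length at least one. The definition and Eq. (14) also give

$$g_r\le C,\qquad \sum_{e\in B_{Cr}}g_r^2\le C'\max_{y\in B_{C'r}}\Sigma_r(y),\qquad \|g_r\|^2\le\frac{C\bar\Sigma_r}{r^2\pi(r)} .\tag{19}$$

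Let $a$ be a bounded flow, and let $a(\gamma)$ be its sum along a path $\gamma$. Fix a power of two $R$, and introduce two local quantities:

- $\Psi(y)$ is the largest $|a(\gamma)|$ over self-avoiding paths in $B_{10R}(y)$.
- $Q_r(y)$ is a covariant bound on $|a(\gamma)|$ for simple cycles through $y$ of diameter at most $6r$.

On an edge we use the larger of the two endpoint values. We claim that there is a covariant function $\psi$ with

$$0\le\psi\le\Psi,\qquad |a-\nabla\psi|\le G:=2\Psi g_R+\sum_{r=1/2,\,1,\,2,\dots,R}Q_r\,g_r .\tag{20}$$

First consider a self-avoiding path ending at $y$. Starting from its beginning, cut it whenever the current piece first gets farther than $3R$ from its own initial vertex. A complete piece has $g_R$-length at least one, and it lies in the $10R$-box of each of its vertices. Its $a$-sum is therefore at most half its $G$-length. The incomplete last piece has $a$-sum at most $\Psi(y)$. Thus $a(\gamma)-G(\gamma)\le\Psi(y)$.

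Next consider a simple cycle. If its diameter exceeds $6R$, cut it in the same way. The incomplete piece lies in the $10R$-box of every vertex of the first piece, so the unused half of that piece's $G$-length covers it. If the diameter is at most $6R$, take the smallest $r$ in the sum for which it is at most $6r$. The cycle then has $g_r$-length at least one, and the term $Q_rg_r$ covers it. In both cases $a(\gamma)\le G(\gamma)$.

Erasing loops now shows that $a(\gamma)-G(\gamma)\le\Psi(y)$ for every walk ending at $y$. As in McShane's extension formula [19], define $\psi(y)$ as the supremum of $a(\gamma)-G(\gamma)$ over these walks, including the empty one. Appending an edge in either direction gives Eq. (20).

*Estimate of the Hall term*—We apply Eq. (20) to the flow $a=J\bar j$. In this section $q$ is the divergence of $\bar j$, and $B$ is a box of radius $CR$.

**Step 1: sums along cycles.** Let $\gamma$ pass through an open site, entering by port $i$ and leaving by port $k$. The site contributes $\tfrac12[(J\bar j)_k-(J\bar j)_i]$ to $a(\gamma)$, where $J$ is taken before projection. Let $\phi_+$ and $\phi_-$ be the currents leaving the site to the left and to the right of $\gamma$. Direct substitution gives

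$$\tfrac12\big[(J\bar j)_k-(J\bar j)_i\big]=\tfrac12(\phi_+-\phi_-)+\begin{cases}0&\text{going straight},\\-q/4&\text{turning right},\\+q/4&\text{turning left}.\end{cases}\tag{21}$$

Write $\Phi_\pm=\sum_\gamma\phi_\pm$. On a counterclockwise simple cycle, $\Phi_++\Phi_-=\sum_\gamma q$, and $\Phi_+$ is minus the total divergence inside. We may therefore take

$$Q_r(y)=\sum_{B_{6r}(y)}|q| .\tag{22}$$

**Step 2: sums along paths.** For a self-avoiding path, Eq. (21) gives $a(\gamma)=\Phi_+$ up to an error at most $C(\max_B|\bar j|+\sum_B|q|)$. The quantity $\Phi_+$ is the flux through a simple curve $c$ running just to the left of $\gamma$.

Join the ends of $c$ by a simple curve $\beta$, in general position, that follows a path as in (c) with at most $\Lambda$ open sites. It meets $\mathcal G$ and $c$ only next to those sites, and hence $O(\Lambda)$ times. The flux through $\beta$ is thus at most $C\Lambda\max_B|\bar j|$.

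Cut $\beta$ at its crossings with $c$, and close each arc along $c$. This writes the closed curve formed by $\beta$ and $c$ as a sum of $O(\Lambda)$ simple closed curves. The flux through each is at most $\sum_B|q|$. Consequently

$$\Psi\le C\Lambda\Big(\max_B|\bar j|+\sum_B|q|\Big).\tag{23}$$

**Step 3: the largest current.** Before projection, the equation for $\bar j$ says that $S\bar j-v$ is even. Add to this even function the sum of the horizontal coordinates of the two ends of each edge, and call the result $W$. At an open site, $S\bar j$ equals $W$ minus a constant. Inverting the dipole and quadrupole parts gives

$$\bar j_i=\frac q4+\sum_{k\ne i}I_{ik},\qquad I_{ik}=c_{ik}(W_i-W_k).$$

Here $c_{ik}=1/(4\rho_2)$ for adjacent ports and $c_{ik}=\rho_2/4$ for opposite ports.

The $I_{ik}$ are therefore currents in a network of positive conductances, whose nodes are the edges of $\mathcal G$. Their divergence at a node is at most the sum of $|q|$ over the two ends of that edge. Since $\rho_1\le2\rho_2$, we also have $|I_{ik}|\le C\max_l|\bar j_l|$.

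Fix a wire with nonzero current at a site $y$, and a level $W_*$ strictly between its two potentials. Let $F$ be $f_{y,R}$ averaged over the two ends of each edge, so that $F=1$ at both nodes of the wire. Sum the divergence of $I$ against $F\,\mathbb 1_{W>W_*}$, and sum by parts.

The terms in which the indicator jumps are all nonnegative, and one of them is $|I|$ on the chosen wire. The remaining terms are bounded by $\sum|I|\,|\nabla F|$. The Cauchy–Schwarz inequality then gives, for the edges at $y$,

$$|\bar j|\le C\Big(\Sigma_R(y)\sum_B\bar j^{\,2}\Big)^{1/2}+C\sum_B|q| .\tag{24}$$

**Step 4: averaging.** Choose $R$ with $R^{d+\zeta}\asymp T/\varepsilon$. Since $T\ge1/\varepsilon$, this $R$ lies between two fixed positive powers of $T$. Call a vertex *regular* if the following hold around it:

- $\Lambda\le R^\delta$;
- for every dyadic $r\le R$, its $Cr$-box has mass at most $CR^\delta r^d$;
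- for every such $r$, each center $y$ in that box has $\Sigma_r(y)\le CR^\delta r^{-\zeta}$.

For $r\le R^{\delta/2}$ the last two conditions always hold. Statements (a)–(c) and a union bound therefore show that irregularity is negligible at scale $R$.

Write $\lesssim$ for an inequality up to a factor $CR^{C\delta}$. At regular vertices, Eqs. (22)–(24) give

$$\Psi^2\lesssim R^{-\zeta}\sum_B\bar j^{\,2}+R^d\sum_Bq^2,\qquad Q_r^2\lesssim r^d\sum_{B_{6r}}q^2 .$$

Exchange the sums by Eq. (15), and use Eqs. (17) and (19). With $\Xi=R^{-\zeta}/\varepsilon+\lambda R^d$, the regular vertices contribute

$$\|\Psi\|^2\lesssim R^d\,\Xi\,\bar D_\chi,\qquad \|\Psi g_R\|^2\lesssim R^{-\zeta}\,\Xi\,\bar D_\chi,\qquad \|Q_rg_r\|^2\lesssim r^{d-\zeta}\lambda\bar D_\chi\le R^{-\zeta}\,\Xi\,\bar D_\chi .$$

The last step uses $\zeta\le d$. There are only $O(\log R)$ scales $r$, so

$$\lambda\|\Psi\|^2+\|G\|^2/\varepsilon\lesssim\Xi^2\bar D_\chi .\tag{25}$$

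It remains to control the irregular vertices. In every configuration $\lambda\le S\le1/\lambda$, and $S$ has finite range. Hence the $k$th term of $\bar j=\lambda\sum_k(1-\lambda S)^kv$ is bounded pointwise by $C\lambda(k+1)(1-\lambda^2)^k$. This gives $|\bar j|\le C\lambda^{-3}$, so $\Psi$ and $G$ are always bounded by a power of $T$. Also $\bar D_\chi\ge\lambda\|v\|^2$. The irregular vertices therefore add only $O(T^{-N})\bar D_\chi$ to Eq. (25), for every $N$.

**Step 5: conclusion.** Let $j'$ be any flow, with divergence $q'$. Summation by parts, Eq. (20) and Eq. (17) give

$$|\langle j',a\rangle|\le C\|q'\|\,\|\Psi\|+\|j'\|\,\|G\|\le C\big(\lambda\|\Psi\|^2+\|G\|^2/\varepsilon\big)^{1/2}\|j'\|_S .$$

Thus $\eta\lesssim\Xi\asymp(\tau/T)^{\zeta/(d+\zeta)}$. Since $\delta$ is arbitrary, Eq. (18) proves Eq. (5).

*Tail bounds*—Let $\Gamma_y$ be a smallest set of open sites cutting the annulus $B_{2R}(y)\setminus B_R(y)$, with ties broken by a fixed covariant rule. By Menger's theorem, $|\Gamma_y|$ is the largest number of disjoint open crossings. Its mean is bounded, by RSW and BK.

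Let $N(u)$ count the centers $y$ with $u\in\Gamma_y$. Translation invariance and Eq. (14) give $\langle N\rangle\le C/\pi(R)$. A walker that moves farther than $3R$ visits $\Gamma_y$ for at least $R^2$ centers, so the sum of $N$ along its trajectory is at least $R^2$. By stationarity, this sum has mean at most $C(t+1)/\pi(R)$. Markov's inequality gives Eq. (7).

For Eq. (8), apply Eq. (20) to $a=v$. Here $Q_r=0$ and $\Psi\le CR$, so

$$v=\nabla\psi+w,\qquad 0\le\psi\le CR,\qquad |w|\le CRg_R .$$

The displacement differs from the sum $Y$ of $w$ by at most $CR$. Hence $|x|\le2|Y|$ whenever $|x|>2CR$. The remark after Eq. (18), together with Eq. (19), gives

$$\langle Y^2\rangle_T\le\frac{2T\|w\|^2}{\varepsilon}\le\frac{CT\,\bar\Sigma_R}{\varepsilon\,\pi(R)},$$

which proves Eq. (8).

Summing Eq. (7) over dyadic scales up to $R$ bounds the rest of $\langle x^2\rangle_T$ by $CT\log(2R)/\pi(R)$. To pass to a fixed time, note that stationarity gives $\langle x^2(t)\rangle\le2\langle x^2(s)\rangle+2\langle x^2(t-s)\rangle$. Averaging over $0\le s\le t$ yields $\langle x^2(t)\rangle\le C\langle x^2\rangle_{T=t}$. This proves Eq. (9).

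*Exponents*—Assume (S). For $T\ge1/\varepsilon$, both $\rho_1$ and $\rho_2$ are of order $\varepsilon$. Equation (4) then gives

$$T\bar D_\chi=(T/\varepsilon)^{2/d_w+o(1)} .$$

Since $\tau/\varepsilon=\tau^{d_w/d_f}$, Eq. (5) at $T=\tau$ yields $\langle x^2\rangle_\tau=\tau^{2/d_f+o(1)}$. This gives the lower bound in Eq. (10), because $D_\chi\le\sup_t\langle x^2(t)\rangle/t$. Equation (9) with $R\asymp\varepsilon^{-1/\zeta}$ gives the matching upper bound.

For $1/\varepsilon\le T\le\tau$, that upper bound implies

$$D_\chi/\bar D_\chi\le(T/\tau)^{1-2/d_w}\,\varepsilon^{-o(1)} .$$

So the clock law fails before $\tau$, while Eq. (5) shows that it holds afterwards.

At $T=\tau$, Eq. (8) bounds the probability of $|x|>CR$ by $\tau^{d_w/d_f}R^{-d_w+o(1)}$. This gives the upper bound in Eq. (11) for every $m<d_w$. The logarithm of a moment is convex in $m$, and the bound is attained at the interior point $m=2$. It is therefore attained for all $0<m<d_w$.

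Finally, integrating Eq. (7) gives $\langle|x(t)|\rangle\le t^{1/d_f+o(1)}$, uniformly in $\chi$. Equation (11) with $m=1$ and $\varepsilon=T^{-\zeta/d_f}$ attains this bound, which proves Eq. (12).

## References

1. H. Kesten, Ann. Inst. H. Poincaré Probab. Statist. **22**, 425 (1986).
2. S. Ganguly and J. R. Lee, *Chemical subdiffusivity of critical 2D percolation*, arXiv:2005.08934.
3. P. Grassberger, Physica A **262**, 251 (1999).
4. I. Đanković, M. Markering, J. Miller, and Y. Yuan, *The scaling limit of random walk and the intrinsic metric on planar critical percolation*, arXiv:2604.14122.
5. W. Schirmacher, B. Fuchs, F. Höfling, and T. Franosch, Phys. Rev. Lett. **115**, 240602 (2015).
6. O. Chepizhko and T. Franosch, New J. Phys. **22**, 073022 (2020).
7. J. Wójcik and E. Kalz, New J. Phys. **28**, 114603 (2026).
8. J. Uhlig, J. Wójcik, R. Metzler, and E. Kalz, J. Chem. Phys. **165**, 124118 (2026).
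9. J. Uhlig, R. Metzler, and E. Kalz, *Exact superdiffusion exponents and hull exploration of chiral random walkers on critical percolation clusters*, arXiv:2611.29537.
10. H. J. Juretschke, R. Landauer, and J. A. Swanson, J. Appl. Phys. **27**, 838 (1956).
11. D. Stroud and D. J. Bergman, Phys. Rev. B **30**, 447 (1984); G. W. Milton, Phys. Rev. B **38**, 11296 (1988).
12. Y. Zhang, Y. Hu, W. Cai, G. Wang, and Z. Huang, *Odd diffusion in two-dimensional random landscapes: Height and shape of the percolating level*, arXiv:2612.43499.
13. H. Kesten, Probab. Theory Relat. Fields **73**, 369 (1986).
14. M. B. Isichenko, Rev. Mod. Phys. **64**, 961 (1992).
15. H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982); J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985); H. Kesten, Commun. Math. Phys. **109**, 109 (1987).
16. D. Aldous and R. Lyons, Electron. J. Probab. **12**, 1454 (2007).
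17. A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. **54**, 333 (1994).
18. R. J. Duffin, J. Math. Anal. Appl. **5**, 200 (1962).
19. E. J. McShane, Bull. Am. Math. Soc. **40**, 837 (1934).
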